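\documentclass[12pt,reqno]{amsart}

\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[text={425pt,650pt},centering]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}{Example}
\theoremstyle{remark}
\newtheorem{rem}{\bf{Remark}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\al}{\alpha}
\newcommand{\gam}{\gamma}
\newcommand{\del}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\kap}{\kappa}
\newcommand{\lam}{\lambda}
\newcommand{\sig}{\sigma}
\newcommand{\Del}{\Delta}
\newcommand{\Om}{\Omega}
\newcommand{\ol}{\overline}
\newcommand{\pl}{\partial}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
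\newcommand{\avg}[1]{\frac{1}{|#1|}\int_{#1}}

\begin{document}

\title[Convergence rates for $p$-harmonic functions]{Convergence of $p$-harmonic functions as $p\to\infty$: the optimal exponent in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study how fast the solution $u_p$ of the Dirichlet problem for the $p$-Laplacian approaches the infinity harmonic function $u_\infty$ with the same boundary values.
The optimal exponent of the rate was known to lie between $1/4$ and $1$.
We show that it equals $1$ in the plane: on every bounded domain, and for H\"older continuous data, $\|u_p-u_\infty\|_{L^\infty}\le C\sqrt{\log p}/p$.
For Lipschitz data, we obtain the exact rate $1/p$ in $L^q$ away from the critical set of $u_\infty$, and the rate $p^{-1/2}$ for the gradients.
In every dimension, we prove the uniform rate $p^{-1/2}$ for Lipschitz data.
The proofs rely on the nonlinear adjoint method.
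\end{abstract}

\maketitle

\section{Introduction}

Let $\Om\subset\R^n$ be a bounded domain, $n\ge2$, and let $g\in C(\pl\Om)$.
For $p>n$, the problem
\[
{\rm (D)}_p \qquad
\Div\big(|Du|^{p-2}Du\big)=0 \quad\text{in } \Om, \qquad u=g \quad\text{on } \pl\Om
\]
has a unique weak solution $u_p\in C(\ol\Om)\cap W^{1,p}_{\rm loc}(\Om)$; see \cite{L}.
As $p\to\infty$, the functions $u_p$ converge uniformly to the unique viscosity solution $u_\infty\in C(\ol\Om)$ of
\[
{\rm (D)}_\infty \qquad
D^2u\,Du\cdot Du=0 \quad\text{in } \Om, \qquad u=g \quad\text{on } \pl\Om.
\]
This limit was introduced by Aronsson \cite{A}, and was justified by Bhattacharya, DiBenedetto and Manfredi \cite{BDM} and Jensen \cite{J}.

The classical proof is by compactness and gives no rate.
Bungert \cite{B} proved that $\|u_p-u_\infty\|_{L^\infty}=O(p^{-1/4})$ for Lipschitz data, improved this to $O(p^{-1/2})$ for solutions whose gradient stays away from zero, and showed by an example that no rate better than $p^{-1}$ is possible.
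To our knowledge, these are the best bounds available, also for $n=2$, and the optimal exponent has remained open.

We have two aims.
The first is to determine this exponent in the plane, where it turns out to be $1$.
The second is to reach the exponent $1/2$ in every dimension with no condition on the gradient.

\subsection{Assumptions}
The following hypotheses are used below.
\begin{itemize}
\item[(A1)] $\Om\subset\R^n$ is a bounded domain with $\diam\Om=1$.
\item[(A2a)] For some $\al\in(0,1]$, we have $|g(x)-g(y)|\le|x-y|^\al$ for all $x,y\in\pl\Om$.
\item[(A2b)] We have $|g(x)-g(y)|\le|x-y|$ for all $x,y\in\pl\Om$.
\end{itemize}
The constants $1$ here are normalizations, since both equations are invariant under dilations and under multiplication of $u$ by a constant.
Nothing is required of the regularity or the topology of $\pl\Om$.
We write
\[
d(x)=\dist(x,\pl\Om),\qquad \Om_t=\{x\in\Om\,:\,d(x)>t\}.
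\]
The letter $C$ stands for positive constants that depend only on $n$, and $|\cdot|$ applied to a matrix is its Frobenius norm.

\subsection{Main results}
We begin with the uniform estimate in the plane.

\begin{thm}\label{thm:plane}
Assume $n=2$, {\rm (A1), (A2a)}.
Then there is a constant $C_\al$, depending only on $\al$, such that
\[
\|u_p-u_\infty\|_{L^\infty(\Om)}\le C_\al\frac{\sqrt{\log p}}{p}\quad\text{ for all } p>2.
\]
\end{thm}

Together with the lower bound $1/p$, which we recall in Example \ref{ex:annulus}, this shows that the optimal exponent in the plane is $1$.
The exponent does not deteriorate when the data are only H\"older continuous.

For Lipschitz data, the logarithm can be removed in integral norms, and the gradients converge with a rate too.

\begin{thm}\label{thm:Lq}
Assume $n=2$, {\rm (A1), (A2b)}. Then the following hold for all $p>2$.
\begin{itemize}
\item[(i)] $\displaystyle \|Du_p-Du_\infty\|_{L^2(\Om_{1/p})}\le \frac{C}{\sqrt p}$.
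\item[(ii)] For all $q\in[1,\infty)$ and $\lam\in(0,1]$,
\[
\|u_p-u_\infty\|_{L^q(\{|Du_\infty|\ge\lam\})}\le\frac Cp\sqrt{q+\log\frac1\lam}.
\]
\end{itemize}
\end{thm}

The dependence on $p$ in (ii) is exactly optimal, again by Example \ref{ex:annulus}.
Note that $u_\infty$ is allowed to have critical points; they are only left out of the set on which the error is measured.

Our last result holds in every dimension.

\begin{thm}\label{thm:all}
Assume {\rm (A1), (A2a)}. Then
\[
\|u_p-u_\infty\|_{L^\infty(\Om)}\le Cp^{-\al/2}\quad\text{ for all } p>n.
\]
\end{thm}

For Lipschitz data, this doubles the general exponent of \cite{B}.
Two questions are not answered here.
We do not know whether the factor $\sqrt{\log p}$ in Theorem \ref{thm:plane} is necessary.
For $n\ge3$ and Lipschitz data, we only know that the optimal exponent lies in $[1/2,1]$.

\medskip

The argument of \cite{B} is based on comparison with fundamental solutions.
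We use instead the nonlinear adjoint method of Evans \cite{Ev}; see also \cite{T,CGMT}.
Our starting point is the way in which Jing, Mitake and Tran \cite{JMT} compare two solutions of a Hamilton--Jacobi equation.
They regularize the equation, linearize it about one solution, and integrate against the nonnegative solution $\sig$ of the adjoint equation, so that the comparison becomes a question about $\sig$.
We apply this scheme to solutions with two different exponents.
The derivative of the solution with respect to the exponent is represented by the integral of $\sig$ against the Laplacian of the solution.
Theorem \ref{thm:all} then follows from Bernstein type identities, which were first combined with the adjoint method for the infinity Laplacian by Evans and Smart \cite{ES}.

The planar results need a cancellation in this integral.
We show that, for $n=2$, the adjoint equation has a zeroth order coefficient with a good sign (Lemma \ref{lem:sign}).
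This bounds the entropy production of $\sig$ in the direction of the gradient, which is the only direction that occurs after an integration by parts.
The sign comes from the divergence structure of $\det D^2u$, whose relevance for planar infinity harmonic functions was shown by Koch, Zhang and Zhou \cite{KZZ}.
An entropy estimate for an adjoint density was used by Chaintron and Daudin \cite{CD} to obtain sharp vanishing viscosity rates for Hamilton--Jacobi equations.
As far as we know, these ideas have not been applied before to the rate of convergence of $u_p$.

\subsection*{Organization of the paper}
Section \ref{sec:reg} replaces (D)$_p$ by a smooth problem with a gradient bound that is uniform in the exponent.
The adjoint equation is introduced in Section \ref{sec:adjoint}, where we also prove Theorem \ref{thm:all}.
Section \ref{sec:plane} treats the planar case and contains the proofs of Theorems \ref{thm:plane} and \ref{thm:Lq}.
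Two examples are discussed in Section \ref{sec:ex}.


\section{A regularized problem}\label{sec:reg}

We assume (A1) from now on, and translate $\Om$ so that $0\in\Om$.
Then $|x|\le1$ in $\Om$, and $|\Om|\le1$.
Under (A2a), we may add a constant to $g$ and assume $0\le g\le1$.
In particular, $|u_p-u_\infty|\le1$, so Theorems \ref{thm:plane} and \ref{thm:all} need to be proved only for large $p$.

\subsection{Reduction to Lipschitz data}
For $t\in(0,1]$, set
\begin{equation}\label{eq:gt}
g_t(x)=\min_{y\in\pl\Om}\big(g(y)+t^{\al-1}|x-y|\big)\quad\text{ for } x\in\pl\Om.
\end{equation}
This function has Lipschitz constant at most $t^{\al-1}$.
By (A2a), $0\le g_t\le g\le g_t+t^\al$.
By the comparison principle, replacing $g$ with $g_t$ changes each of $u_p$ and $u_\infty$ by at most $t^\al$.

We therefore work in the following setting.
The data satisfy
\begin{equation}\label{eq:K}
0\le g\le1,\qquad |g(x)-g(y)|\le K|x-y|\quad\text{ for all } x,y\in\pl\Om,
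\end{equation}
for some $K\ge1$.
We fix $p$, put $\gam=4n/p$ and $r=K^{-1}p^{-3}$, and assume that
\begin{equation}\label{eq:p}
p\ge8n,\qquad r^{-\gam}\le2.
\end{equation}
If $K$ is at most a fixed power of $p$, then \eqref{eq:p} holds for all large $p$.

For $s\ge p$ and $\del\in[0,1]$, consider the equation
\begin{equation}\label{eq:reg}
\Div\cA(s,Dv)=0,\qquad \cA(s,\xi)=(\del^2+|\xi|^2)^{\frac{s-2}2}\xi .
\end{equation}
Throughout, $\ep=1/(s-2)$, so that
\begin{equation}\label{eq:ep}
\frac1s\le\ep\le\frac2s\le\frac1{4n}.
\end{equation}
For smooth $v$, and where $\del^2+|Dv|^2>0$, equation \eqref{eq:reg} reads
\begin{equation}\label{eq:nondiv}
\frac{D^2v\,Dv\cdot Dv}{\del^2+|Dv|^2}+\ep\Del v=0.
\end{equation}
The comparison principle holds for \eqref{eq:reg} in any bounded open set, for weak subsolutions $v_1$ and supersolutions $v_2$ that are continuous up to the boundary.
Indeed, one tests with $(v_1-v_2-\tau)_+$ for $\tau>0$ and uses the strict monotonicity of $\cA(s,\cdot)$.

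\subsection{A uniform gradient bound}
The gradient of $u_p$ need not be bounded near $\pl\Om$.
We remove a thin boundary layer, chosen so that two barriers meet on the new boundary.
Let
\[
\psi(t)=\frac{2K}{1-\gam}\,t^{1-\gam}\quad\text{ for } t\in[0,1].
\]
Then $\psi(t)\ge Kt$, and \eqref{eq:p} gives
\begin{equation}\label{eq:psi}
2K\le\psi'(t)\le4K,\qquad \psi(t)\le8Kt\quad\text{ for } t\in[r,1].
\end{equation}

\begin{lem}\label{lem:barrier}
For $y\in\pl\Om$, $s\ge p$ and $\del\in[0,1]$, the function $\psi(|\cdot-y|)$ is a supersolution of \eqref{eq:reg} in $\Om$.
Moreover,
\begin{equation}\label{eq:bdry}
|u_s(x)-g(y)|\le\psi(|x-y|)\quad\text{ for all } x\in\ol\Om,\ s\in[p,\infty].
\end{equation}
\end{lem}

\begin{proof}
We have $\psi'\ge1\ge\del$ and $\psi''=-\gam\psi'/t<0$ on $(0,1]$.
Hence, with $t=|x-y|$, the left side of \eqref{eq:nondiv} is at most
\[
\frac12\psi''+\ep\frac{n-1}t\psi'=\frac{\psi'}t\Big((n-1)\ep-\frac{2n}p\Big)\le0.
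\]
Since \eqref{eq:bdry} holds for $x\in\pl\Om$, comparison yields it in $\Om$ for finite $s$.
Let $s\to\infty$ to finish.
\end{proof}

In particular,
\begin{equation}\label{eq:layer}
|u_p-u_\infty|\le 2\psi\Big(\frac1{Kp}\Big)\le\frac{16}p\quad\text{ in } \Om\setminus\Om_{1/(Kp)}.
\end{equation}
Define, for $x\in\ol\Om$,
\begin{align*}
g^+(x)&=\min_{y\in\pl\Om}\big(g(y)+\psi(|x-y|)\big)-\psi(r),\\
g^-(x)&=\max_{y\in\pl\Om}\big(g(y)-\psi(|x-y|)\big)+\psi(r),
\end{align*}
and let $O=\{x\in\Om\,:\,g^+(x)>g^-(x)\}$.
We claim that
\begin{equation}\label{eq:O}
\Om_{2r}\subset O\subset\Om_r.
\end{equation}
If $d(x)\le r$ and $y$ is a nearest boundary point, then $g^+(x)\le g(y)\le g^-(x)$.
If $d(x)>2r$, then $\psi(|x-y|)-\psi(r)>K|x-y|$ for all $y\in\pl\Om$ by \eqref{eq:psi}, and so \eqref{eq:K} gives $g^+(x)>g^-(x)$.
This proves \eqref{eq:O}.
It follows that $g^+=g^-$ on $\pl O$, and that $g^\pm$ are $4K$-Lipschitz on $\ol O$.
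If $O$ is empty, then \eqref{eq:layer} holds in all of $\Om$ and $\Om_{1/(Kp)}$ is empty, so we may disregard this case.

Let $v^{s,\del}$ be the minimizer of $\int_O(\del^2+|Dv|^2)^{s/2}\,dx$ in $g^++W_0^{1,s}(O)$.
It solves \eqref{eq:reg} in $O$.
As $s>n$, it belongs to $C(\ol O)$ and equals $g^+$ on $\pl O$.

\begin{lem}\label{lem:v}
Let $s\ge p$.
\begin{itemize}
\item[(i)] For $\del\in[0,1]$, the function $v^{s,\del}$ is $4K$-Lipschitz on $\ol O$, and $|v^{s,\del}|\le2$.
It belongs to $C^\infty(O)$ if $\del>0$.
\item[(ii)] As $\del\to0$, $v^{s,\del}\to v^{s,0}$ uniformly and in $W^{1,s}(O)$.
\item[(iii)] $|v^{s,0}-u_s|\le8p^{-3}$ in $O$.
\end{itemize}
\end{lem}

\begin{proof}
Write $v=v^{s,\del}$.
By Lemma \ref{lem:barrier} and comparison, $g^-\le v\le g^+$ in $O$.
Therefore $|v(x)-v(x')|\le4K|x-x'|$ whenever $x\in\ol O$ and $x'\in\pl O$.
For $h\in\R^n$, comparison of $v$ with $v(\cdot+h)\pm4K|h|$ in $O\cap(O-h)$ extends this inequality to all pairs of points.
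If $\del>0$, then \eqref{eq:reg} is uniformly elliptic along $v$, and smoothness follows from the De Giorgi--Nash and Schauder theories \cite{GT}.

By \eqref{eq:bdry}, we have $|u_s-g^+|\le\psi(r)\le8p^{-3}$ on $\pl O$.
Comparison gives (iii) and, since $0\le u_s\le1$, also $|v|\le2$.

Finally, minimality gives
\[
\int_O|Dv^{s,\del}|^s\,dx\le\int_O(\del^2+|Dv^{s,0}|^2)^{s/2}\,dx\longrightarrow\int_O|Dv^{s,0}|^s\,dx\quad\text{ as } \del\to0.
\]
The uniqueness of $v^{s,0}$ and the uniform convexity of $L^s$ imply convergence in $W^{1,s}(O)$.
It is uniform by (i).
\end{proof}

\subsection{Differentiation with respect to the exponent}
Let $\del>0$.
For $v=v^{s,\del}$, we use the notation
\begin{equation}\label{eq:notation}
W=(\del^2+|Dv|^2)^{1/2},\qquad \nu=\frac{Dv}W,\qquad a=\nu\otimes\nu+\ep I.
\end{equation}
Thus $\del\le W\le5K$, $|\nu|^2=1-\del^2/W^2$, and $D_\xi\cA(s,Dv)=\ep^{-1}W^{s-2}a$.

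\begin{lem}\label{lem:diff}
For fixed $\del\in(0,1]$, the map $s\mapsto v^{s,\del}$ is locally Lipschitz and weakly differentiable with values in $H^1(O)$.
Its derivative $\dot v=\dot v^{s,\del}$ is the unique element of $H_0^1(O)$ such that
\begin{equation}\label{eq:vdot}
\int_OW^{s-2}aD\dot v\cdot D\varphi\,dx=-\ep\int_OW^{s-2}(\log W)\,Dv\cdot D\varphi\,dx
\end{equation}
for all $\varphi\in H_0^1(O)$.
\end{lem}

\begin{proof}
Let $s,s'$ lie in a compact interval, and put $z=v^{s',\del}-v^{s,\del}\in H^1_0(O)$.
Subtracting the two equations gives
\[
\int_O\big(\ol ADz+(s'-s)\ol F\big)\cdot D\varphi\,dx=0\quad\text{ for all } \varphi\in H_0^1(O),
\]
where $\ol A$ and $\ol F$ are the averages of $D_\xi\cA$ and $\pl_s\cA$ over the segment from $(s,Dv^{s,\del})$ to $(s',Dv^{s',\del})$.
By Lemma \ref{lem:v}(i), they are bounded and $\ol A$ is uniformly elliptic, with constants independent of $s,s'$.
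The choice $\varphi=z$ shows that $z/(s'-s)$ is bounded in $H_0^1(O)$.
Hence, as $s'\to s$, $\ol A$ and $\ol F$ converge in measure to $D_\xi\cA(s,Dv)$ and $\pl_s\cA(s,Dv)$.
Every weak limit of $z/(s'-s)$ then solves \eqref{eq:vdot}, which has a unique solution.
\end{proof}

Let $S\subset O$ be measurable with $|S|>0$.
Lemmas \ref{lem:v} and \ref{lem:diff}, and the uniform convergence of $u_{s}$ to $u_\infty$, imply
\begin{equation}\label{eq:homotopy}
\Big|\avg S(u_p-u_\infty)\,dx\Big|\le\frac{16}{p^3}+\limsup_{s_1\to\infty}\,\limsup_{\del\to0}\int_p^{s_1}\Big|\avg S\dot v^{s,\del}\,dx\Big|\,ds.
\end{equation}
It remains to estimate $\dot v$, uniformly for small $\del$.


\section{Nonlinear adjoint method and the rate in all dimensions}\label{sec:adjoint}

In this section, we keep \eqref{eq:K}--\eqref{eq:p}, and fix $s\ge p$ and
\begin{equation}\label{eq:del}
0<\del\le(Ks)^{-4}.
\end{equation}

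\subsection{The linearized operator}
In addition to \eqref{eq:notation}, put
\[
M=\frac{D^2v}W,\qquad \kap=M\nu=D\log W.
\]
Equation \eqref{eq:nondiv} becomes
\begin{equation}\label{eq:trace}
\tr(aM)=\nu\cdot\kap+\ep\tr M=0.
\end{equation}
Up to a positive factor, the linearization of \eqref{eq:reg} at $v$ is
\[
\cL\phi=W^{2-s}\Div\big(W^{s-2}aD\phi\big).
\]
By \eqref{eq:trace}, $\ep^{-1}a\kap=\kap-(\tr M)\nu$.
Moreover, $\pl_j\nu_i=M_{ij}-\nu_i\kap_j$, so that $\Div a=(\tr M)\nu+\kap-2(\nu\cdot\kap)\nu$.
This gives two more expressions for $\cL$:
\begin{align}
\cL\phi&=\Div(aD\phi)+Z\cdot D\phi, & Z&=\ep^{-1}a\kap=\kap-(\tr M)\nu,\label{eq:Ldiv}\\
\cL\phi&=\tr(aD^2\phi)+b\cdot D\phi, & b&=2(I-\nu\otimes\nu)\kap.\label{eq:Lnondiv}
\end{align}
Note that $|b|\le2|\kap|$ and $|a\kap|\le2|\kap|$.

\begin{lem}\label{lem:Bern}
The following inequalities hold in $O$:
\begin{align}
\cL\log W&\ge\tfrac12\big(|\kap|^2+\ep|M|^2\big),\label{eq:B1}\\
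\cL W&\ge\tfrac12W\big(|\kap|^2+\ep|M|^2\big),\label{eq:B2}\\
\cL\big(\tfrac12|x|^2\big)&\ge\ep-\ep^{-1}|\kap|^2,\label{eq:B3}\\
\cL\big(\tfrac12W|x|^2\big)&\ge\tfrac12W-\del-18W|\kap|^2,\label{eq:B4}\\
\cL\big(\tfrac12v^2\big)&\ge W^2-4\del\big(1+|\kap|^2\big).\label{eq:B5}
\end{align}
\end{lem}

\begin{proof}
Differentiating \eqref{eq:reg} in $x_i$ gives $\cL v_{x_i}=0$.
Hence
\[
\cL\big(\tfrac12W^2\big)=\sum_{i=1}^naDv_{x_i}\cdot Dv_{x_i}=W^2\big(|\kap|^2+\ep|M|^2\big),
\]
and so $\cL\log W=|\kap|^2+\ep|M|^2-2a\kap\cdot\kap$.
By \eqref{eq:trace} and \eqref{eq:ep},
\[
2a\kap\cdot\kap=2\ep^2(\tr M)^2+2\ep|\kap|^2\le\tfrac12\ep|M|^2+\tfrac12|\kap|^2.
\]
This proves \eqref{eq:B1}.
Inequality \eqref{eq:B2} follows from $\cL W=W(\cL\log W+a\kap\cdot\kap)$.

Since $|x|\le1$, formula \eqref{eq:Lnondiv} yields $\cL(\frac12|x|^2)\ge|\nu|^2+2\ep-2|\kap|$, which implies \eqref{eq:B3}.
Using also $\cL W\ge0$, we get
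\[
\cL\big(\tfrac12W|x|^2\big)\ge W\cL\big(\tfrac12|x|^2\big)+2Wa\kap\cdot x\ge W\big(|\nu|^2-6|\kap|\big).
\]
As $W|\nu|^2\ge W-\del$ and $6|\kap|\le\frac12+18|\kap|^2$, we obtain \eqref{eq:B4}.

Finally, \eqref{eq:trace} and \eqref{eq:Lnondiv} give $\cL v=2\del^2(\nu\cdot\kap)/W$, so $|v\cL v|\le4\del|\kap|$.
Also, $aDv\cdot Dv\ge W^2|\nu|^4\ge W^2-2\del^2$.
Since $\cL(\frac12v^2)=aDv\cdot Dv+v\cL v$, inequality \eqref{eq:B5} follows.
\end{proof}

\subsection{The adjoint equation}
The boundary of $O$ may be rough, so we first work on an open set $U\Subset O$ with smooth boundary.
Let $w\in C^\infty(\ol U)$ solve
\begin{equation}\label{eq:w}
\cL w=\ep^2\Del v\quad\text{ in } U,\qquad w=0\quad\text{ on } \pl U.
\end{equation}
By \eqref{eq:reg} and \eqref{eq:trace},
\[
-\ep\Div\big(W^{s-2}(\log W)Dv\big)=-\ep W^{s-1}\nu\cdot\kap=\ep^2W^{s-2}\Del v.
\]
Thus $w$ satisfies \eqref{eq:vdot} for all $\varphi\in H_0^1(U)$.
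In other words, $w$ is the orthogonal projection of $\dot v$ onto $H_0^1(U)$, for the inner product on the left side of \eqref{eq:vdot}.
Consequently,
\begin{equation}\label{eq:exhaust}
w\to\dot v\ \text{ in } H_0^1(O)\quad\text{ as $U$ increases to } O.
\end{equation}

Take $f\in C_c^\infty(U)$ with $f\ge0$ and $\int_Uf\,dx=1$.
The adjoint problem is
\begin{equation}\label{eq:sig}
-\Div(aD\sig)+\Div(Z\sig)=f\quad\text{ in } U,\qquad \sig=0\quad\text{ on } \pl U.
\end{equation}
To solve it, let $G$ solve $-\Div(W^{s-2}aDG)=f$ in $U$ with $G=0$ on $\pl U$, and set $\sig=W^{s-2}G$.
Then $aD\sig-Z\sig=W^{s-2}aDG$, so \eqref{eq:sig} holds, and $\sig\in C^\infty(\ol U)$ is nonnegative by the maximum principle.

Let ${\bf n}$ be the outer normal to $\pl U$, and let $\omega=-aD\sig\cdot{\bf n}\ge0$.
Integration by parts gives
\[
\int_U\sig\cL\phi\,dx=\int_{\pl U}\phi\,\omega\,d\mathcal H^{n-1}-\int_U\phi f\,dx\quad\text{ for all } \phi\in C^2(\ol U).
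\]
The choice $\phi\equiv1$ shows that $\omega$ has total mass $1$.
Therefore,
\begin{equation}\label{eq:osc}
\int_U\sig\cL\phi\,dx\le\max_{\ol U}\phi-\min_{\ol U}\phi\quad\text{ for all } \phi\in C^2(\ol U).
\end{equation}
The choice $\phi=w$ gives the representation formula
\begin{equation}\label{eq:rep}
\int_Uwf\,dx=-\ep^2\int_U\sig\Del v\,dx.
\end{equation}

\begin{prop}\label{prop:sig}
We have
\[
\int_UW\big(1+\ep|M|^2\big)\sig\,dx\le CK,\qquad \int_UW^2\sig\,dx\le C.
\]
\end{prop}

\begin{proof}
We apply \eqref{eq:osc} to each function in Lemma \ref{lem:Bern}.
Let $\Lambda=\log(5K/\del)\ge1$.
From \eqref{eq:B1} and \eqref{eq:B3},
\[
\int_U|\kap|^2\sig\,dx\le2\Lambda,\qquad \int_U\sig\,dx\le C\ep^{-2}\Lambda.
\]
By \eqref{eq:del} and \eqref{eq:ep}, $\del\Lambda\le\sqrt{5K\del}\le C\ep^2$.
Hence
\begin{equation}\label{eq:small}
\del\int_U\big(1+|\kap|^2\big)\sig\,dx\le C.
\end{equation}
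Next, \eqref{eq:B2} gives $\int_UW(|\kap|^2+\ep|M|^2)\sig\,dx\le10K$.
Combined with \eqref{eq:B4} and \eqref{eq:small}, this yields $\int_UW\sig\,dx\le CK$.
The last bound follows from \eqref{eq:B5}, \eqref{eq:small} and $|v|\le2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:all}}

\begin{proof}[Proof of Theorem \ref{thm:all}]
Assume first \eqref{eq:K}--\eqref{eq:p}.
Since $|\Del v|\le\sqrt n\,W|M|$, formula \eqref{eq:rep} and Proposition \ref{prop:sig} give
\[
\Big|\int_Uwf\,dx\Big|\le C\ep^2\Big(\int_UW|M|^2\sig\,dx\Big)^{1/2}\Big(\int_UW\sig\,dx\Big)^{1/2}\le CK\ep^{3/2}.
\]
As $f$ and $U$ are arbitrary, \eqref{eq:exhaust} implies $\|\dot v\|_{L^\infty(O)}\le CKs^{-3/2}$.
We insert this in \eqref{eq:homotopy}, where $S$ is arbitrary, and use \eqref{eq:layer} outside $O$.
The result is
\[
\|u_p-u_\infty\|_{L^\infty(\Om)}\le CKp^{-1/2}.
\]

Under (A2a), apply this to the data \eqref{eq:gt} with $t=p^{-1/2}$ and $K=t^{\al-1}\le p^{1/2}$.
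Condition \eqref{eq:p} holds once $p$ exceeds a constant depending only on $n$.
For the original data, the error is then at most $2t^\al+CKp^{-1/2}\le Cp^{-\al/2}$.
\end{proof}


\section{Further analysis in the plane}\label{sec:plane}

From now on $n=2$.
We keep the setting and the notation of Section \ref{sec:adjoint}.

\subsection{An entropy estimate for the adjoint equation}
Equation \eqref{eq:sig} can be written as
\[
-\Div(aD\sig)+Z\cdot D\sig+(\Div Z)\sig=f.
\]
The field $Z$ involves second derivatives of $v$, and we have no uniform bound on it.
What matters is the sign of its divergence.

\begin{lem}\label{lem:sign}
We have $\Div Z=-2(1-|\nu|^2)\det M\ge0$ in $O$.
\end{lem}

\begin{proof}
By \eqref{eq:Ldiv}, $Z=W^{-2}(D^2v\,Dv-\Del v\,Dv)$.
In the plane,
\[
\Div(D^2v\,Dv-\Del v\,Dv)=|D^2v|^2-(\Del v)^2=-2\det D^2v.
\]
Since $D(W^{-2})=-2W^{-2}\kap$, we get $\Div Z=-2\det M-2\kap\cdot Z$.
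The Cayley--Hamilton theorem gives
\[
\kap\cdot Z=\nu\cdot\big(M^2-(\tr M)M\big)\nu=-|\nu|^2\det M,
\]
and the formula follows.
By \eqref{eq:trace}, $\tr(aM)=0$ with $a$ positive definite.
So $M$ is not definite, that is, $\det M\le0$.
\end{proof}

\begin{lem}\label{lem:energy}
The following hold.
\begin{itemize}
\item[(i)] $\displaystyle \ep\int_Uf\sig\,dx\le\|f\|_{L^\infty}$.
\item[(ii)] $\displaystyle \int_U\frac{(\nu\cdot D\sig)^2}{K^{-2}+\sig}\,dx\le\int_Uf\log(1+K^2\sig)\,dx$.
\item[(iii)] $\|Dw\|_{L^2(U)}\le5K\ep^{3/2}$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\beta\in C^1([0,\infty))$ be nondecreasing with $\beta(0)=0$, and let $\Phi(t)=\int_0^t\tau\beta'(\tau)\,d\tau\ge0$.
Multiply \eqref{eq:sig} by $\beta(\sig)$ and integrate.
By Lemma \ref{lem:sign}, the drift contributes
\[
\int_U\beta(\sig)\Div(Z\sig)\,dx=-\int_UZ\cdot D\big(\Phi(\sig)\big)\,dx=\int_U\Phi(\sig)\Div Z\,dx\ge0.
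\]
Therefore,
\begin{equation}\label{eq:beta}
\int_U\beta'(\sig)\big((\nu\cdot D\sig)^2+\ep|D\sig|^2\big)\,dx\le\int_Uf\beta(\sig)\,dx.
\end{equation}
The choice $\beta(t)=\log(1+K^2t)$ gives (ii).
For $\beta(t)=t$, the Poincar\'e inequality $\|\sig\|_{L^2}\le\|D\sig\|_{L^2}$, valid because $\diam U\le1$, gives $\ep\|\sig\|_{L^2}\le\|f\|_{L^2}$.
Hence $\ep\int_Uf\sig\,dx\le\|f\|_{L^2}^2\le\|f\|_{L^\infty}$, which is (i).

For (iii), multiply \eqref{eq:w} by $-w$ and use \eqref{eq:Ldiv} to get
\[
\int_UaDw\cdot Dw\,dx+\frac12\int_Uw^2\Div Z\,dx=\ep^2\int_UW\,\nu\cdot Dw\,dx.
\]
Since $\Div Z\ge0$ and $(\nu\cdot Dw)^2\le aDw\cdot Dw$, the Cauchy--Schwarz inequality yields
\[
\ep\int_U|Dw|^2\,dx\le\int_UaDw\cdot Dw\,dx\le\ep^4\int_UW^2\,dx\le25K^2\ep^4.\qedhere
\]
\end{proof}

We can now prove the main estimate of the paper.

\begin{prop}\label{prop:main}
Assume $n=2$, \eqref{eq:K}, \eqref{eq:p} and \eqref{eq:del}.
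Then
\begin{equation}\label{eq:Dvdot}
\|D\dot v\|_{L^2(O)}\le CKs^{-3/2},
\end{equation}
and, for every measurable $S\subset O$ with $|S|>0$,
\begin{equation}\label{eq:main}
\Big|\avg S\dot v\,dx\Big|\le\frac C{s^2}\bigg(\log\frac e{|S|}+\avg S\log\Big(1+\frac{K^2}{|Dv|^2+\ep}\Big)dx\bigg)^{1/2}.
\end{equation}
\end{prop}

\begin{proof}
Estimate \eqref{eq:Dvdot} follows from Lemma \ref{lem:energy}(iii) and \eqref{eq:exhaust}.

To prove \eqref{eq:main}, integrate by parts in \eqref{eq:rep}:
\[
\int_Uwf\,dx=\ep^2\int_UDv\cdot D\sig\,dx=\ep^2\int_UW\,\nu\cdot D\sig\,dx.
\]
Only the derivative of $\sig$ in the direction $\nu$ appears, and Lemma \ref{lem:energy}(ii) controls it with no loss in $\ep$.
Using also Proposition \ref{prop:sig} and $W\le5K$, we find
\begin{align*}
\Big|\int_Uwf\,dx\Big|^2&\le\ep^4\int_UW^2(K^{-2}+\sig)\,dx\int_U\frac{(\nu\cdot D\sig)^2}{K^{-2}+\sig}\,dx\\
&\le C\ep^4\int_Uf\log(1+K^2\sig)\,dx.
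\end{align*}
Next, observe that
\[
\log(1+K^2\sig)\le\log\big(1+(W^2+\ep)\sig\big)+\log\Big(1+\frac{K^2}{W^2+\ep}\Big).
\]
By Jensen's inequality for the probability measure $f\,dx$, Proposition \ref{prop:sig} and Lemma \ref{lem:energy}(i),
\[
\int_Uf\log\big(1+(W^2+\ep)\sig\big)\,dx\le\log\Big(1+\int_Uf(W^2+\ep)\sig\,dx\Big)\le\log\big(1+C\|f\|_{L^\infty}\big).
\]
Let $U$ increase to $O$.
For every nonnegative $f\in C_c^\infty(O)$ with integral $1$, we obtain
\[
\Big|\int_O\dot vf\,dx\Big|^2\le C\ep^4\bigg(\log\big(1+C\|f\|_{L^\infty}\big)+\int_Of\log\Big(1+\frac{K^2}{|Dv|^2+\ep}\Big)dx\bigg).
\]
The function ${\bf 1}_S/|S|$ is an $L^2$ limit of such functions $f$ with $f\le2/|S|$.
As $|S|\le1$, this proves \eqref{eq:main}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:plane}}

\begin{proof}[Proof of Theorem \ref{thm:plane}]
Assume first \eqref{eq:K}--\eqref{eq:p}.
Let $x\in\Om_{1/(Kp)}$, and let $S$ be the disk with center $x$ and radius $1/(2Kp)$.
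By \eqref{eq:O}, $S\subset O$.
Since $\ep\ge1/s$ and $s\ge p$, estimate \eqref{eq:main} gives
\[
\Big|\avg S\dot v^{s,\del}\,dy\Big|\le\frac{C\sqrt{\log(Ks)}}{s^2}.
\]
Hence, by \eqref{eq:homotopy},
\[
\Big|\avg S(u_p-u_\infty)\,dy\Big|\le\frac{16}{p^3}+C\int_p^\infty\frac{\sqrt{\log(Ks)}}{s^2}\,ds\le\frac{C\sqrt{\log(Kp)}}p.
\]
By Lemma \ref{lem:v}, each $u_s$ with $s\ge p$ is within $8p^{-3}$ of a $4K$-Lipschitz function on $O$.
So the oscillation of $u_p-u_\infty$ on $S$ is at most $C/p$.
Together with \eqref{eq:layer}, this proves
\begin{equation}\label{eq:supK}
\|u_p-u_\infty\|_{L^\infty(\Om)}\le\frac{C\sqrt{\log(Kp)}}p.
\end{equation}

Under (A2a), apply \eqref{eq:supK} to the data \eqref{eq:gt} with $t=p^{-1/\al}$.
Then $K=t^{\al-1}$ satisfies $Kp=p^{1/\al}$, and \eqref{eq:p} holds once $p$ exceeds a constant depending only on $\al$.
Returning to $g$ costs at most $2t^\al=2/p$.
\end{proof}

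\subsection{Proof of Theorem \ref{thm:Lq}}
Here (A2b) holds, so we take $K=1$.
The function $g$ has a $1$-Lipschitz extension to $\R^2$, and $u_s$ minimizes the $s$-energy.
Hence $\|Du_s\|_{L^s(\Om)}\le|\Om|^{1/s}$, and H\"older's inequality gives $\|Du_s\|_{L^2(\Om)}\le1$, also for $s=\infty$.
The theorem is therefore trivial for bounded $p$, and we may assume that \eqref{eq:p} holds for $p$ and for all larger exponents.

We need a theorem of Bojarski and Iwaniec \cite{BI}.
If $s\ge2$ and $u$ is $s$-harmonic in a planar open set, then $u\in W^{2,2}_{\rm loc}$ and $u_{x_1}-iu_{x_2}$ is $(s-1)$-quasiregular.
In particular,
\begin{equation}\label{eq:BI}
|D^2u|^2\le-s\det D^2u\quad\text{ a.e.}
\end{equation}

\begin{lem}\label{lem:interp}
For $s\in[p,2p]$, we have $\|Du_s-Dv^{s,0}\|_{L^2(\Om_{1/p})}\le Cp^{-1/2}$.
\end{lem}

\begin{proof}
Choose $\zeta\in C_c^\infty(\Om_{1/(2p)})$ with $0\le\zeta\le1$, $\zeta=1$ on $\Om_{1/p}$, and $|D\zeta|\le Cp$.
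Its support lies in $O$.
Let $u$ be either $u_s$ or $v^{s,0}$.
By \eqref{eq:BI} and the divergence structure of the determinant,
\begin{align*}
\int_O\zeta^2|D^2u|^2\,dx&\le2s\int_O\zeta u_{x_1}\big(\zeta_{x_1}u_{x_2x_2}-\zeta_{x_2}u_{x_1x_2}\big)\,dx\\
&\le Cp^2\|Du\|_{L^2(O)}\|\zeta D^2u\|_{L^2(O)}.
\end{align*}
Thus $\|\zeta D^2u\|_{L^2(O)}\le Cp^2$.
For $z=u_s-v^{s,0}$, Lemma \ref{lem:v}(iii) now gives
\[
\int_O\zeta^2|Dz|^2\,dx=-\int_Oz\Div(\zeta^2Dz)\,dx\le Cp^{-3}(p+p^2)\le\frac Cp.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Lq}]
We first prove (i).
Integrating \eqref{eq:Dvdot} in $s$ gives
\begin{equation}\label{eq:gradv}
\|Dv^{s,\del}-Dv^{p,\del}\|_{L^2(O)}\le Cp^{-1/2}\quad\text{ for } s\ge p,\ 0<\del\le s^{-4}.
\end{equation}
Take $s=2p$, let $\del\to0$, and use Lemma \ref{lem:interp} to get
\[
\|Du_{2p}-Du_p\|_{L^2(\Om_{1/p})}\le Cp^{-1/2}.
\]
Apply this with $2^jp$ in place of $p$, for $j=0,1,\dots$, and sum.
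The sequence $Du_{2^jp}$ converges in $L^2(\Om_{1/p})$, necessarily to $Du_\infty$, and (i) follows.

We turn to (ii).
Let $A=\Om_{1/p}\cap\{|Du_\infty|\ge\lam\}$.
We claim that
\begin{equation}\label{eq:claim}
\Big|\avg S(u_p-u_\infty)\,dx\Big|\le\frac Cp\sqrt{\log\frac e{\lam|S|}}
\end{equation}
for every measurable $S\subset A$ with $|S|>0$.
If $\lam^2|S|\le p^{-1/2}$, then $\log p\le4\log(1/(\lam|S|))$, and \eqref{eq:claim} follows from \eqref{eq:supK}.

Suppose that $\lam^2|S|>p^{-1/2}$, and fix $s_1>p$.
Combine \eqref{eq:gradv}, Lemma \ref{lem:v}(ii) and Lemma \ref{lem:interp} at the exponent $p$, and part (i).
For all sufficiently small $\del$, they give
\[
\|Dv^{s,\del}-Du_\infty\|^2_{L^2(\Om_{1/p})}\le\frac Cp\quad\text{ for all } s\in[p,s_1].
\]
By Chebyshev's inequality,
\[
\big|S\cap\{|Dv^{s,\del}|<\lam/2\}\big|\le\frac C{p\lam^2}\le\frac{C|S|}{\sqrt p}.
\]
Splitting $S$ accordingly, and using $\ep\ge1/s$, we obtain
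\[
\avg S\log\Big(1+\frac1{|Dv^{s,\del}|^2+\ep}\Big)dx\le\log\Big(1+\frac4{\lam^2}\Big)+\frac{C\log s}{\sqrt p}.
\]
Insert this in \eqref{eq:main}, and then in \eqref{eq:homotopy}.
Since
\[
p^{-1/4}\int_p^\infty\frac{\sqrt{\log s}}{s^2}\,ds\le\frac Cp,
\]
the claim \eqref{eq:claim} follows.

Finally, let $t>0$, and apply \eqref{eq:claim} to each of the sets $S=A\cap\{\pm p(u_p-u_\infty)>t\}$ that has positive measure.
This gives $t^2\le C\log(e/(\lam|S|))$, and hence
\[
\big|A\cap\{p|u_p-u_\infty|>t\}\big|\le\frac{2e}\lam\,e^{-t^2/C}.
\]
With $t_0=\sqrt{C\log(1/\lam)}$, the set where $p|u_p-u_\infty|>t_0+t$ therefore has measure at most $2e\cdot e^{-t^2/C}$ in $A$.
Integration in $t$ yields $\|p(u_p-u_\infty)\|_{L^q(A)}\le t_0+C\sqrt q$.
The rest of $\{|Du_\infty|\ge\lam\}$ is covered by \eqref{eq:layer}.
\end{proof}


\section{Some examples}\label{sec:ex}

The lower bound $1/p$ is known; see \cite{B}.
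We include a radial computation, because it also applies to the norms in Theorem \ref{thm:Lq}(ii).

\begin{ex}\label{ex:annulus}
Let $\Om=\{1/4<|x|<1/2\}\subset\R^n$ and $g(x)=|x|$, so that (A1) and (A2b) hold.
Then $u_\infty(x)=|x|$, and $|Du_\infty|\equiv1$.
With $t=4|x|\in[1,2]$ and $\beta=1-\frac{n-1}{p-1}$,
\[
u_p(x)=\frac14\Big(1+\frac{t^\beta-1}{2^\beta-1}\Big).
\]
Differentiating in $\beta$ at $\beta=1$, we see that, uniformly in $\Om$,
\[
\lim_{p\to\infty}p\big(u_p(x)-u_\infty(x)\big)=\frac{n-1}4\big(2(t-1)\log2-t\log t\big).
\]
The right side is positive for $1<t<2$, by the strict convexity of $t\log t$.
Thus $\|u_p-u_\infty\|_{L^q(\Om)}$ is of exact order $1/p$ for every $q\in[1,\infty]$.
\end{ex}

The second example shows where the dimension enters.

\begin{ex}\label{ex:dim}
Let $\del=0$, and let $v$ be a smooth radial solution of \eqref{eq:reg} in an annulus of $\R^n$, increasing in $|x|$.
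Then $\nu=x/|x|$, and \eqref{eq:Ldiv} gives
\[
Z=-(n-1)\frac x{|x|^2},\qquad \Div Z=-\frac{(n-1)(n-2)}{|x|^2}.
\]
So the sign in Lemma \ref{lem:sign} is reversed in this case when $n\ge3$, and our proof of \eqref{eq:beta} does not apply.
\end{ex}

\begin{rem}
Example \ref{ex:dim} is an obstruction to the method only, since the radial solutions of Example \ref{ex:annulus} converge at the rate $1/p$ in every dimension.
It would be interesting to know whether the optimal exponent for $n\ge3$ is smaller than $1$.
\end{rem}

\end{document}
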